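\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.2cm,top=2.5cm,right=3.2cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof that large sets can avoid linear patterns]{A short proof that large sets can avoid linear patterns.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yavicoli's theorem: if $h\prec x^d$ is a dimension function, then countably many prescribed linear patterns can be avoided by a compact set $E\subseteq\R^d$ with $\mathcal{H}^h(E)>0$. The same proof places $E$ inside any compact set of positive Lebesgue measure and covers non-linear patterns with separated variables.
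\end{abstract}

\maketitle

\section{Introduction.}

By Roth's Theorem \cite{Roth}, a set of integers of positive upper density contains a three-term arithmetic progression, while Behrend \cite{Beh} found subsets of $\{1,\dots,N\}$ of size $N^{1-o(1)}$ that contain none. There is a similar contrast in $\R^d$. Positive Lebesgue measure forces progressions, by the density theorem, but full Hausdorff dimension does not. The gap between these two notions of size is measured by dimension functions.

\begin{definition}
A dimension function is a non-decreasing, right-continuous function $h:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. We write $h\prec x^d$ when $t^d/h(t)\to0$ as $t\to0^+$. Denoting the diameter of $U$ by $|U|$, we set
$$\mathcal{H}^h(E):=\sup_{\delta>0}\ \inf\Big\{\sum_i h(|U_i|)\ :\ E\subseteq\bigcup_i U_i,\ 0<|U_i|\le\delta\Big\}.$$
\end{definition}

Keleti \cite{Kel1,Kel2} constructed compact subsets of $\R$ of dimension $1$ avoiding various linear patterns, and Falconer \cite{Fal} and Maga \cite{Mag} obtained results of this kind in higher dimensions. M\'ath\'e \cite[Theorem 6.1]{Mat} reached full dimension for every countable family of linear patterns. He also pointed out, without details, that his dimension estimate adapts to general dimension functions \cite[Remark 8.2]{Mat}. Our purpose is to give a simpler proof of the following theorem, which is the main result of \cite{Yav}.

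\begin{mainthm}[Yavicoli]\label{main}
For each $k\in\N$, let $m_k\ge2$ and let $\psi_k:(\R^d)^{m_k}\to\R$ be linear and not identically zero. Then for every dimension function $h\prec x^d$ there is a compact set $E\subseteq\R^d$ with $\mathcal{H}^h(E)>0$ such that no $\psi_k$ vanishes at an $m_k$-tuple of distinct points of $E$.
\end{mainthm}

The proof in \cite{Yav} builds a Cantor set from cubes whose sizes are fixed in advance, places them on lattices adapted to the coefficients, and keeps a schedule of tuples of cubes that are yet to be constructed. It then estimates a limit measure, first on these cubes and afterwards at intermediate scales. M\'ath\'e also uses lattices, followed by a separate count of balls at all scales \cite[Section 8]{Mat}. The later work \cite{DPZ}, which extends \cite{FP}, treats much rougher patterns, but does not give full dimension for general linear ones. See \cite{Bri} for a recent exposition of the subject.

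The proof below needs no Cantor scheme, no growth conditions on scales and no limit measure. We repeatedly multiply a bounded density by a rapidly oscillating factor, and we keep a fixed list of \emph{strict} inequalities true. The point is that, since $h\prec x^d$, all but finitely many of the inequalities hold automatically at each step. The remaining ones survive because a rapidly oscillating factor of mean $1$ hardly changes an integral.

Several ingredients are borrowed. Removing the patterns one location at a time is Keleti's strategy, and listing the locations in advance as products of balls follows \cite[Proposition 2.2]{Mat}. Our oscillating factor is a version of Erd\H{o}s's middle-third argument for sum-free sets \cite{Erd}. Prescribing the phase of one high frequency on disjoint pieces is also the classical way to build Kronecker sets; see Wik \cite{Wik} for large sets of that kind. Products of periodic bump functions were used by Kaufman \cite{Kau} to obtain Fourier decay, and related perturbations of measures appear in the Baire category arguments of K\"orner \cite{Kor} and Denson \cite{Den}. No result from these papers is assumed here.

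Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{applications} records two further consequences of the argument.

\section{The proof of Theorem \ref{main}}\label{proof}

We begin with a classical lemma of Fej\'er (see \cite[Chapter II]{Zyg}), and include its proof.

\begin{lemma}\label{fejer}
Let $g:\R\to[0,M]$ be a $1$-periodic Borel function with $\int_0^1g=1$, let $L:\R^d\to\R$ be linear and non-zero, and let $u\in L^1(\R^d)$. Then
$$\int u(x)\,g(NL(x))\,dx\longrightarrow\int u(x)\,dx\qquad\text{as }N\to\infty.$$
\end{lemma}

\begin{proof}
Choose $v$ with $L(v)=1$. Substituting $x+tv/N$ for $x$ and averaging over $t\in[0,1]$, we see that the difference of the two sides equals
$$\int_0^1\!\!\int\big(u(x+tv/N)-u(x)\big)\,g(NL(x)+t)\,dx\,dt.$$
This tends to $0$, since $g$ is bounded and translation is continuous in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
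A \emph{test cube} of level $n\ge0$ is an open cube $Q=2^{-n}\big(z+(0,3)^d\big)$ with $z\in\Z^d$, and we put $h_Q:=h(2^{-n})$. Since $h\prec x^d$,
\begin{equation}\label{small}
\vol(Q)/h_Q\to0\quad\text{as the level of $Q$ tends to infinity.}
\end{equation}
Thus, after multiplying $h$ by a constant, we may assume that $2\vol(Q)<h_Q$ for every test cube.

Let $K:=[0,1]^d$. Call a bounded Borel function $f:\R^d\to[0,\infty)$ \emph{good} if $\{f>0\}$ is a compact subset of $K$ and
\begin{equation}\label{good}
\int f>1,\qquad\qquad\int_Qf<h_Q\quad\text{for every test cube }Q.
\end{equation}
For example, $f_0:=2\cdot\one_K$ is good.

\medskip
\textbf{Claim 1:} Let $f$ be good, let $\psi:(\R^d)^m\to\R$ be linear and non-zero, and let $B_1,\dots,B_m$ be disjoint open balls. Then there is a good $\tilde f$ with $\{\tilde f>0\}\subseteq\{f>0\}$ such that $\psi(x_1,\dots,x_m)\ne0$ whenever $x_j\in B_j\cap\{\tilde f>0\}$ for all $j$.

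\medskip
Write $\psi(x_1,\dots,x_m)=L_1(x_1)+\dots+L_m(x_m)$ with each $L_j$ linear. Discarding the indices for which $L_j=0$, we may assume that every $L_j$ is non-zero (now $m\ge1$). Let $I:=[\frac1{3m},\frac2{3m}]+\Z$ and $g:=3m\cdot\one_I$. For $N\in\N$, define
$$F_N(x):=\begin{cases}f(x)\,g(NL_j(x))&\text{if }x\in B_j,\ 1\le j\le m,\\ f(x)&\text{otherwise.}\end{cases}$$
The set $\{F_N>0\}$ is compact, being $\{f>0\}$ with the open sets $\{x\in B_j:NL_j(x)\notin I\}$ removed. If $x_j\in B_j\cap\{F_N>0\}$ for all $j$, then
$$N\psi(x_1,\dots,x_m)=\sum_{j=1}^mNL_j(x_j)\in\big[\tfrac13,\tfrac23\big]+\Z,$$
so $\psi(x_1,\dots,x_m)\neq0$.

It remains to find $N$ for which $F_N$ satisfies \eqref{good}. We have $F_N\le3m\sup f$ for all $N$. By \eqref{small} there is therefore an $n_0$, independent of $N$, such that $\int_QF_N<h_Q$ for all test cubes of level greater than $n_0$. The same inequality is trivial when $Q$ misses $K$. This leaves a fixed finite list of strict inequalities in \eqref{good}, all of them true for $f$. Lemma \ref{fejer}, applied to each $u=f\one_{S\cap B_j}$, gives $\int_SF_N\to\int_Sf$ for every Borel set $S$. So these inequalities hold for $F_N$ once $N$ is large, and we take $\tilde f:=F_N$.

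\medskip
We now construct $E$. Enumerate all tuples $(\psi_k,B_1,\dots,B_{m_k})$ in which the $B_j$ are disjoint open balls with rational centers and radii. Starting from $f_0$, obtain $f_i$ from $f_{i-1}$ by applying Claim 1 to the $i$-th tuple. The compact sets $E_i:=\{f_i>0\}$ decrease, and we let $E:=\bigcap_iE_i$. Any $m_k$ distinct points of $E$ lie in disjoint rational balls, one in each, so $\psi_k$ does not vanish at them.

\medskip
\textbf{Claim 2:} $\mathcal{H}^h(E)\ge1$.

\medskip
Let $E\subseteq\bigcup_\ell U_\ell$ with $0<|U_\ell|\le1$. If $2^{-n}\le|U_\ell|<2\cdot2^{-n}$, then $U_\ell$ lies in a test cube $Q_\ell$ of level $n$, and $h_{Q_\ell}\le h(|U_\ell|)$. The open set $\bigcup_\ell Q_\ell$ contains $E$, so by compactness it contains some $E_i$. Since $f_i$ is good,
\[
1<\int f_i\le\sum_\ell\int_{Q_\ell}f_i\le\sum_\ell h_{Q_\ell}\le\sum_\ell h(|U_\ell|).\qedhere
\]
\end{proof}

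\section{Applications}\label{applications}

The consequences of Theorem \ref{main} for quotients, progressions, parallelograms and triangles can be found in \cite[Section 3]{Yav}. Here we note that the proof above makes little use of linearity or of the shape of $K$.

Let $K\subseteq\R^d$ be any compact set of positive Lebesgue measure. Call a continuous function $\phi:K\to\R$ \emph{non-singular} if $\phi^{-1}(Z)$ is Lebesgue null for every Lebesgue null set $Z\subseteq\R$.

\begin{corollary}\label{separated}
Let $h\prec x^d$ be a dimension function. For $k\in\N$, let $m_k\ge1$ and let $\phi_{k,1},\dots,\phi_{k,m_k}:K\to\R$ be non-singular. Then there is a compact set $E\subseteq K$ with $\mathcal{H}^h(E)>0$ such that
$$\phi_{k,1}(x_1)+\dots+\phi_{k,m_k}(x_{m_k})\neq0$$
for every $k$ and all distinct $x_1,\dots,x_{m_k}\in E$.
\end{corollary}

\begin{proof}
Start from $f_0:=2\cdot\one_K/\vol(K)$, which is good once $h$ is multiplied by a large constant. The only properties of the functions $L_j$ used in Claim 1 were their continuity on $K$ and the conclusion of Lemma \ref{fejer} for non-negative $u\in L^1(K)$. That conclusion also holds for a non-singular $\phi$. Indeed, the image of the measure $u\,dx$ under $\phi$ has a density $w\in L^1(\R)$ by the Radon--Nikodym theorem, so the lemma in dimension one gives
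\[
\int_K u(x)\,g(N\phi(x))\,dx=\int_\R w(s)\,g(Ns)\,ds\longrightarrow\int_\R w=\int_K u.\qedhere
\]
\end{proof}

\begin{corollary}
Let $h\prec x^d$ be a dimension function and let $\mathbb{F}\subseteq\R$ be a countable field. There is a compact set $E\subseteq K$ with $\mathcal{H}^h(E)>0$ such that $p_1(x_1)+\dots+p_m(x_m)\ne0$ for all $m\geq1$, all non-constant polynomials $p_1,\dots,p_m$ on $\R^d$ with coefficients in $\mathbb{F}$, and all distinct $x_1,\dots,x_m\in E$.
\end{corollary}

\begin{proof}
The gradient of a non-constant polynomial vanishes only on a null set, and near any other point the polynomial is one coordinate of a local diffeomorphism. Hence it is non-singular. There are countably many tuples $(p_1,\dots,p_m)$, so Corollary \ref{separated} applies.
\end{proof}

In particular, the number $1$ and the $md$ coordinates of any $m$ distinct points of this set are linearly independent over $\mathbb{F}$. For Hausdorff dimension, M\'ath\'e \cite[Theorem 6.1]{Mat} had already allowed a $C^1$ change of variables in each $x_j$.

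\begin{thebibliography}{99}

\bibitem{Beh} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{Bri} P. Bright, \emph{Patterns, distances, and structure in sparse sets} (notes on lectures by M. Pramanik), arXiv:2611.17198.

\bibitem{Den} J. Denson, \emph{Large Salem sets avoiding nonlinear configurations}, arXiv:2110.09592.

\bibitem{DPZ} J. Denson, M. Pramanik and J. Zahl, \emph{Large sets avoiding rough patterns}, arXiv:1904.02337.

\bibitem{Erd} P. Erd\H{o}s, \emph{Extremal problems in number theory}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 181--189.

\bibitem{Fal} K. J. Falconer, \emph{On a problem of Erd\H{o}s on fractal combinatorial geometry}, J. Combin. Theory Ser. A \textbf{59} (1992), 142--148.

\bibitem{FP} R. Fraser and M. Pramanik, \emph{Large sets avoiding patterns}, Anal. PDE \textbf{11} (2018), 1083--1111.

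\bibitem{Kau} R. Kaufman, \emph{On the theorem of Jarn\'{\i}k and Besicovitch}, Acta Arith. \textbf{39} (1981), 265--267.

\bibitem{Kel1} T. Keleti, \emph{A 1-dimensional subset of the reals that intersects each of its translates in at most a single point}, Real Anal. Exchange \textbf{24} (1998/99), 843--844.

\bibitem{Kel2} T. Keleti, \emph{Construction of one-dimensional subsets of the reals not containing similar copies of given patterns}, Anal. PDE \textbf{1} (2008), 29--33.

\bibitem{Kor} T. W. K\"orner, \emph{Fourier transforms of measures and algebraic relations on their supports}, Ann. Inst. Fourier \textbf{59} (2009), 1291--1319.

\bibitem{Mag} P. Maga, \emph{Full dimensional sets without given patterns}, Real Anal. Exchange \textbf{36} (2010/11), 79--90.

\bibitem{Mat} A. M\'ath\'e, \emph{Sets of large dimension not containing polynomial configurations}, Adv. Math. \textbf{316} (2017), 691--709. Numbering as in arXiv:1201.0548.

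\bibitem{Roth} K. F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. \textbf{28} (1953), 104--109.

\bibitem{Wik} I. Wik, \emph{Some examples of sets with linear independence}, Ark. Mat. \textbf{5} (1964), 207--214.

\bibitem{Yav} A. Yavicoli, \emph{Large sets avoiding linear patterns}, Proc. Amer. Math. Soc. \textbf{149} (2021), 4057--4066; arXiv:1706.08118.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
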